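\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\muc}{\mu^{\mathrm{c}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\md}{\text{\rm -mod}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Representation type of blocks of Mackey algebras}
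\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of every block of the Mackey algebra, and of the cohomological Mackey algebra, of a finite group over an algebraically closed field of characteristic $p$. A block is of tame type exactly when $p=2$ and its defect group is cyclic of order $4$. Tame blocks of the Mackey algebra are never of polynomial growth.
\end{abstract}

\maketitle

\section*{Introduction}

Many invariants of a finite group $G$ are defined for all its subgroups at once, and they come with restriction, transfer and conjugation maps. Group cohomology, representation rings and the homotopy groups of a $G$-spectrum are examples. Such a system is a Mackey functor. Th\'evenaz and Webb \cite{TW95} studied Mackey functors over a field $\bk$ as modules over a finite dimensional algebra $\mu(G)$, the Mackey algebra. They showed that it has a theory of projective modules and blocks which runs parallel to that of the group algebra. The cohomological Mackey functors are the modules over a quotient $\muc(G)$ of $\mu(G)$.

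Once simple and projective modules are known, one asks whether all the indecomposable modules can be classified. Let $\bk$ be algebraically closed of characteristic $p>0$. For a block of $\bk G$, the answer is given by the theorem of Bondarenko and Drozd \cite{BD77}. The block is of finite type if its defect group is cyclic, of tame type if $p=2$ and the defect group is dihedral, semidihedral or generalized quaternion, and of wild type otherwise. The problem we consider is to find the corresponding theorem for Mackey algebras.

Parts of the answer are known. Th\'evenaz and Webb proved that $\mu(G)$ and $\muc(G)$ are of finite type if and only if $p^2$ does not divide $|G|$ \cite[Thm.18.1]{TW95}. Recently, Grevstad and May \cite{GM25} took up the distinction between tame and wild, with applications to equivariant homotopy theory. Besides results on derived categories, they showed that $\muc(C_{p^m})$, for $m\ge2$, is tame if $p^m=4$ and wild otherwise. These algebras are endomorphism algebras of modules over truncated polynomial rings, a class studied by Drozd and Mazorchuk \cite{DM06}. Wildness passes from $\muc(G)$ to $\mu(G)$, but tameness need not. To our knowledge it has remained open whether any Mackey algebra is of tame type, and neither algebra has been treated for arbitrary groups and blocks.

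In this paper, we solve the problem for all finite groups, block by block, and for both algebras. A block with defect group $D$ is of finite type if $|D|\le p$, of tame type if $p=2$ and $D\simeq C_4$, and of wild type in all other cases. The proof has two main steps. The first compares a block with the Mackey algebra of its defect group, by means of the biadjoint functors of induction and restriction. The second is the tameness of $\mu(C_4)$. This algebra is not special biserial. We degenerate it, modulo two socle elements, to a monomial algebra, and then obtain all modules over the monomial algebra from modules over a clannish algebra. We also show that tame blocks of $\mu(G)$ are not of polynomial growth.

We collect the tools from the theory of finite dimensional algebras in \S1, and the facts on Mackey algebras in \S2. The reduction to defect groups is in \S3, and \S4 is devoted to $\mu(C_4)$. In \S5 we treat the wild cases and prove the main result, Theorem \ref{main theorem}.

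\section{Preliminaries}

In this section, we recall three ways of proving that an algebra is not wild. We fix an algebraically closed field $\bk$ of characteristic $p>0$. Modules are finite dimensional left modules, and algebras are finite dimensional unless otherwise stated. Paths in a quiver are composed from right to left.

\subsection{Families of modules}

A \emph{family} of modules over an algebra $\Lambda$ is a $(\Lambda,\bk[T])$-bimodule $\cM$ which is free of finite rank over $\bk[T]$. Its \emph{members} are the modules $\cM_\lambda=\cM/\cM(T-\lambda)$, for $\lambda\in\bk$. Every module is a member of a constant family.

By Drozd's theorem \cite{Dr80}, $\Lambda$ is not wild if and only if, for each $d$, there are finitely many families whose members include all but finitely many of the indecomposable modules of dimension $d$, up to isomorphism. If the number of families can be bounded by a polynomial in $d$, then $\Lambda$ is of \emph{polynomial growth}. We say that $\Lambda$ is of \emph{tame type} if it is neither wild nor of finite type.

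\begin{thm}[\cite{dlP91}] \label{weakly tame}
Suppose that, for each $d$, there are finitely many families such that every indecomposable $\Lambda$-module of dimension $d$ is a direct summand of one of their members. Then $\Lambda$ is not wild.
\end{thm}

\begin{defn}
An additive functor $\Phi:\Lambda'\md\to\Lambda\md$ is \emph{algebraic} if, for every family $\cN$ of $\Lambda'$-modules, there is a family $\cM$ of $\Lambda$-modules such that $\Phi(\cN_\lambda)\simeq\cM_\lambda$ for all but finitely many $\lambda$.
\end{defn}

Kernels and cokernels of maps between finitely generated $\bk[T]$-modules commute with specialization at all but finitely many $\lambda$. Factoring out the torsion of such a module changes only finitely many specializations. Hence, a functor which is built from the action of $\Lambda'$ by direct sums, kernels and cokernels is algebraic. In particular, tensoring with a finite dimensional bimodule is algebraic, and so is every exact $\bk$-linear functor.

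The next lemma is a variant of \cite[Prop.2.3]{EN02}. We follow the formulation by dimensions and the argument given in \cite[\S5.4]{AP16}. Note that $N$ need not depend functorially on $M$.

\begin{lemma} \label{transfer}
Let $\Phi:\Lambda'\md\to\Lambda\md$ be an algebraic functor. Suppose that there is a constant $c$ such that every indecomposable $\Lambda$-module $M$ is a direct summand of $\Phi(N)$, for some $N$ with $\dim N\le c\dim M$.
\begin{enumerate}
\item If $\Lambda'$ is of finite type, so is $\Lambda$.
\item If $\Lambda'$ is not wild, neither is $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Krull--Schmidt theorem, we may take $N$ indecomposable, and (1) follows. For (2), fix $d$ and choose finitely many families whose members include all the indecomposable $\Lambda'$-modules of dimension at most $cd$. With finitely many exceptions, the images of their members under $\Phi$ are members of finitely many families of $\Lambda$-modules. We add a constant family for each exception and apply Theorem \ref{weakly tame}.
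\end{proof}

For example, $\Lambda$ is wild if a quotient of $\Lambda$ is wild, or if $e\Lambda e$ is wild for an idempotent $e$.

The \emph{separated quiver} of $\Lambda$ has two vertices $i$, $i'$ for each vertex $i$ of the quiver of $\Lambda$, and an arrow $i\to j'$ for each arrow $i\to j$. It is well known that $\Lambda$ is wild if a connected component of the separated quiver properly contains a Euclidean diagram. See \cite[I.10]{Er90}.

\subsection{Degenerations}

We use Geiss' theorem in the following form.

\begin{thm}[\cite{Ge95}] \label{Geiss}
Let $\cA$ be a $\bk[s]$-algebra which is free of finite rank over $\bk[s]$, and set $\cA_\lambda=\cA/(s-\lambda)\cA$. If $\cA_\lambda\simeq\Lambda$ for all $\lambda\ne0$ and $\cA_0$ is not wild, then $\Lambda$ is not wild.
\end{thm}

\subsection{Clannish algebras} \label{Sec: clannish}

Let $Q$ be a finite quiver in which some loops are called \emph{special} and the other arrows \emph{ordinary}. Let $Z$ be a set of paths of length at least $2$ in the ordinary arrows. Suppose that
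\begin{itemize}
\item[(a)] at most two arrows start at each vertex, and at most two arrows end at each vertex,
\item[(b)] for each ordinary arrow $\alpha$, there is at most one arrow $\beta$ such that $\beta\alpha$ is a path not in $Z$, and at most one arrow $\gamma$ such that $\alpha\gamma$ is a path not in $Z$.
\end{itemize}
Then the quotient of $\bk Q$ by the paths in $Z$ and the elements $e^2-e$, for special loops $e$, is a \emph{clannish algebra}. It may be infinite dimensional. Crawley-Boevey classified the finite dimensional indecomposable modules over clannish algebras in terms of strings and bands.

A basic example is
$$\Gamma=\bk\langle e,u\rangle/(e^2-e,\ u^2).$$
Consider the words $w=u^{\epsilon_1}e^*u^{\epsilon_2}e^*\cdots u^{\epsilon_n}e^*$, where $\epsilon_i=\pm1$ and the letter $e^*$ is its own inverse. Two words are \emph{equivalent} if one is a rotation of the other or of its inverse. The word $w$ is an \emph{asymmetric band} if it is neither a proper power nor a rotation of $w^{-1}$. We need two consequences of the classification.

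\begin{thm}[\cite{CB89a}] \label{clans}
\begin{enumerate}
\item A finite dimensional clannish algebra is not wild.
\item For each asymmetric band $w$ of length $2n$, there is a $(\Gamma,\bk[T^{\pm1}])$-bimodule, free of rank $2n$ over $\bk[T^{\pm1}]$, whose specializations $V(w,\lambda)$ are indecomposable. They are pairwise non-isomorphic when $w$ runs through inequivalent asymmetric bands and $\lambda$ runs through $\bk^\times$.
\end{enumerate}
\end{thm}

\section{Mackey algebras}

In this section, we introduce the two algebras and review their blocks. Our reference is \cite{TW95}.

Let $G$ be a finite group. A \emph{Mackey functor} $M$ for $G$ consists of vector spaces $M(H)$, for $H\le G$, and linear maps
$$r^H_K:M(H)\to M(K),\quad t^H_K:M(K)\to M(H),\quad c_g:M(H)\to M({}^gH),$$
for $K\le H$ and $g\in G$. The maps of each kind are transitive, the $c_g$ commute with restrictions and transfers, and $r^H_H$, $t^H_H$ and $c_h$ $(h\in H)$ are the identity on $M(H)$. Moreover, the Mackey formula
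$$r^L_Ht^L_K=\sum_{g\in H\backslash L/K}t^H_{H\cap{}^gK}\,c_g\,r^K_{H^g\cap K}$$
holds for $H,K\le L$. Mackey functors are the modules over the \emph{Mackey algebra} $\mu(G)$. By \cite[\S3]{TW95}, it has the basis
\begin{equation} \label{TW basis}
t^H_{{}^gL}\,c_g\,r^K_L,
\end{equation}
where $H,K\le G$, $g\in H\backslash G/K$, and $L$ runs through the subgroups of $H^g\cap K$ up to conjugacy in this group.

A Mackey functor is \emph{cohomological} if $t^H_Kr^H_K=|H:K|$, for all $K\le H$. These relations define the \emph{cohomological Mackey algebra} $\muc(G)$ as a quotient of $\mu(G)$. By Yoshida's theorem \cite{Yo83},
\begin{equation} \label{Yoshida}
\muc(G)\simeq\End_{\bk G}\Bigl(\bigoplus_{H\le G}\bk[G/H]\Bigr).
\end{equation}

\begin{thm}[{\cite[Thm.18.1]{TW95}}] \label{finite type}
Each of $\mu(G)$ and $\muc(G)$ is of finite type if and only if $p^2$ does not divide $|G|$.
\end{thm}

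The idempotent $t^1_1$ satisfies $t^1_1\mu(G)t^1_1=\bk G$, so that $z\mapsto zt^1_1$ is an algebra homomorphism
$$\ev:Z(\mu(G))\longrightarrow Z(\bk G).$$
We identify $Z(\mu(G))$ with the algebra of natural endomorphisms of the identity functor of $\mu(G)\md$. Then $z$ acts on $M(1)$ as $\ev(z)$. Recall that a group is \emph{$p$-perfect} if it has no nontrivial $p$-group as a quotient.

\begin{thm}[{\cite[Thm.10.1, Thm.17.1]{TW95}}] \label{blocks}
\begin{enumerate}
\item For each block idempotent $b$ of $\bk G$, there is a unique block idempotent $b^\mu$ of $\mu(G)$ with $\ev(b^\mu)=b$. We write $\mu(G,b)=\mu(G)b^\mu$.
\item The blocks of $\mu(G)$ are labeled by the pairs $(J,b)$, where $J$ is a $p$-perfect subgroup of $G$ up to conjugacy and $b$ is a block idempotent of $\bk[N_G(J)/J]$. The block labeled by $(J,b)$ is Morita equivalent to $\mu(N_G(J)/J,b)$.
\end{enumerate}
\end{thm}

In particular, $Z(\mu(D))$ is a local algebra if $D$ is a $p$-group.

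The module in \eqref{Yoshida} is a generator, so that the center of $\muc(G)$ is $Z(\bk G)$. Thus, the blocks of $\muc(G)$ are the images $\muc(G,b)$ of the algebras $\mu(G,b)$.

\begin{defn}
A \emph{defect group} of the block of $\mu(G)$ labeled by $(J,b)$, or of the block $\muc(G,b)$, is a defect group of $b$.
\end{defn}

For $H\le G$, there are exact functors
$$\Res^G_H:\mu(G)\md\to\mu(H)\md,\qquad\Ind^G_H:\mu(H)\md\to\mu(G)\md.$$
They are transitive and biadjoint \cite[\S4]{TW90}, and they preserve cohomological Mackey functors \cite[\S16]{TW95}. Evaluation at the trivial subgroup turns them into restriction and induction of modules over group algebras, with the usual units and counits. Being exact, each of them multiplies dimensions by at most a constant.

\section{Reduction to defect groups}

In this section, $b$ is a block idempotent of $\bk G$ and $D$ is a defect group of $b$. We show that $\mu(G,b)$ and $\mu(D)$ have the same representation type. The idea is that invertibility of a central element of these algebras can be tested at the trivial subgroup, where the classical arguments for group algebras apply.

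Let $Q\le G$ and $g\in C_G(Q)$. The maps $c_g:M(K)\to M(K)$, for $K\le Q$, form an automorphism of $\Res^G_QM$ which is natural in $M$. We denote it by $c_g$ again. Composing with a unit and a counit, we obtain
$$z(Q,g):\ M\longrightarrow\Ind^G_Q\Res^G_QM\xrightarrow{\ \Ind c_g\ }\Ind^G_Q\Res^G_QM\longrightarrow M.$$
This is a central element of $\mu(G)$. Such elements appear in Bouc's work \cite{Bo03} on blocks of Mackey algebras, as images of elements of the crossed Burnside ring. On $M(1)$, the three maps are
$$m\mapsto\sum_{h\in G/Q}h\otimes h^{-1}m\mapsto\sum_{h\in G/Q}h\otimes gh^{-1}m\mapsto\sum_{h\in G/Q}hgh^{-1}m.$$
Hence $\ev(z(Q,g))=\Tr^G_Q(g)$.

\begin{prop} \label{down}
There is a constant $c$ such that every $\mu(G,b)$-module $M$ is a direct summand of $b^\mu\Ind^G_DN$, for some $\mu(D)$-module $N$ with $\dim N\le c\dim M$. If $M$ is cohomological, we may choose $N$ cohomological.
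\end{prop}
\begin{proof}
We have $b\in\Tr^G_D((\bk G)^D)$, and $(\bk G)^D$ is spanned by the elements $\Tr^D_{C_D(g)}(g)$. Thus, we may write
$$b=\sum_j\lambda_j\Tr^G_{Q_j}(g_j),\qquad\text{where $\lambda_j\in\bk$ and $Q_j=C_D(g_j)$}.$$
Set $z=\sum_j\lambda_jz(Q_j,g_j)$. Since $\ev(zb^\mu)=b$, the element $zb^\mu$ is not nilpotent. It is therefore a unit of the local algebra $Z(\mu(G,b))$, and $z$ acts on $M$ as an automorphism. By construction, this automorphism factors through $\Ind^G_DN$, where
$$N=\bigoplus_j\Ind^D_{Q_j}\Res^G_{Q_j}M.$$
Hence $M=b^\mu M$ is a direct summand of $b^\mu\Ind^G_DN$. The other assertions are clear from the formula for $N$.
\end{proof}

\begin{prop} \label{up}
Every $\mu(D)$-module $N$ is a direct summand of $\Res^G_D(b^\mu\Ind^G_DN)$.
\end{prop}
\begin{proof}
Write $b=\sum_{g\in G}b_gg$. Since the Brauer homomorphism with respect to $D$ does not vanish on $b$, there is $a\in C_G(D)$ with $b_a\ne0$. By Osima's theorem, $b$ is supported on $p$-regular elements. Thus $a$ is $p$-regular, and $b_{ad}=0$ for $1\ne d\in D$, because the $p$-part of $ad$ is $d$.

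Let $\omega\in Z(\mu(D))$ be the composite
$$N\longrightarrow\Res^G_D\Ind^G_DN\xrightarrow{\ c_{a^{-1}}\circ\,b^\mu\ }\Res^G_D\Ind^G_DN\longrightarrow N,$$
where the outer maps are the unit of one adjunction and the counit of the other. On $N(1)$, it is
$$n\mapsto1\otimes n\mapsto a^{-1}b\otimes n\mapsto\sum_{d\in D}b_{ad}\,dn=b_an.$$
Hence $\ev(\omega)=b_a$ and $\omega$ is not nilpotent. As $Z(\mu(D))$ is local, $\omega$ acts on $N$ as an automorphism. It factors through $\Res^G_D(b^\mu\Ind^G_DN)$, and the assertion follows.
\end{proof}

Applying Lemma \ref{transfer} to the exact functors $b^\mu\Ind^G_D$ and $\Res^G_D$, we obtain the following.

\begin{cor} \label{reduction}
The algebra $\mu(G,b)$ has the same representation type as $\mu(D)$, and $\muc(G,b)$ has the same representation type as $\muc(D)$.
\end{cor}

\section{Representations of $\mu(C_4)$}

In this section, we assume that $p=2$ and study $A=\mu(C_4)$. We relate $A$ to two clannish algebras. One of them bounds the module category of $A$ from above, and the other bounds it from below.

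\subsection{The quiver and the relations}

Let $G=\langle g\rangle$ be cyclic of order $4$ and $H=\langle g^2\rangle$. For a Mackey functor $M$, we write $M_0=M(1)$, $M_1=M(H)$, $M_2=M(G)$, and we denote the corresponding idempotents of $A$ by $e_0,e_1,e_2$. Set
$$r=r^H_1,\quad t=t^H_1,\quad\rho=r^G_H,\quad\tau=t^G_H,\quad x=(1+c_g)e_0.$$
These elements are the arrows of the following quiver $Q$.
$$
\xymatrix@C=4em{
0\ar@(ul,dl)_{x}\ar@/^/[r]^{t} & 1\ar@/^/[l]^{r}\ar@/^/[r]^{\tau} & 2\ar@/^/[l]^{\rho}
}
$$
Throughout the section, $y$ denotes the path $\rho\tau$.

\begin{lemma} \label{presentation}
The algebra $A$ is the quotient of $\bk Q$ by the relations
\begin{equation} \label{relations}
rt=x^2,\quad xr=ry,\quad tx=yt,\quad\rho\tau\rho=0,\quad\tau\rho\tau=0.
\end{equation}
It has dimension $21$, and the spaces $e_jAe_i$ have the following bases.
$$
\begin{array}{c|ccc}
 & i=0 & i=1 & i=2\\ \hline
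j=0 & e_0,\ x,\ x^2,\ x^3 & r,\ ry & r\rho\\
j=1 & t,\ yt & e_1,\ y,\ tr,\ try & \rho,\ tr\rho\\
j=2 & \tau t & \tau,\ \tau tr & e_2,\ \tau\rho,\ \tau tr\rho
\end{array}
$$
\end{lemma}
\begin{proof}
The Mackey formula gives $y=(1+c_g)e_1$ and $rt=(1+c_g^2)e_0=x^2$. The other four relations say that $c_g$ commutes with $r,t,\rho,\tau$.

Conversely, \eqref{relations} implies $y^2=0$ and $x^4=x^2rt=ry^2t=0$. Given a representation of $Q$ which satisfies \eqref{relations}, we may therefore let $g$ act on $M_0,M_1,M_2$ as $1+x$, $1+y$, $1$, and set $r^G_1=r\rho$, $t^G_1=\tau t$. The remaining instances of the Mackey formula read $r\rho\tau=xr$, $\rho\tau t=tx$ and $r\rho\tau t=x^3$, and they follow from \eqref{relations}. This proves the first assertion. The table is obtained from \eqref{TW basis} by replacing powers of $c_g$ with powers of $1+c_g$.
\end{proof}

Note that $ryt=x^3$ and $ytr=txr=try$ in $A$. The algebra $A$ is graded by
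$$\deg x=\deg r=\deg t=2,\qquad\deg\rho=\deg\tau=1,$$
and its top degree is $6$. Hence $x^3$ and $try$ span a two-sided ideal. We define
$$\overline A=A/(\bk x^3\oplus\bk\,try),$$
an algebra of dimension $19$.

\begin{lemma} \label{rejection}
Every indecomposable $A$-module other than $Ae_0$ and $Ae_1$ is an $\overline A$-module.
\end{lemma}
\begin{proof}
Set $z_0=x^3$ and $z_1=try$. For $i=0,1$, the element $z_i$ spans the degree $6$ part of $e_iAe_i$. Consider the pairing $e_iA\times Ae_i\to\bk$ which sends $(a,a')$ to the coefficient of $z_i$ in $aa'$. The basis elements in each entry of the table have distinct degrees, and we have
\begin{align*}
z_0&=x^m\cdot x^{3-m}=r\cdot yt=ry\cdot t=r\rho\cdot\tau t\qquad(0\le m\le3),\\
z_1&=y\cdot tr=tr\cdot y=t\cdot ry=yt\cdot r=\rho\cdot\tau tr=tr\rho\cdot\tau.
\end{align*}
Thus, the pairing is nondegenerate. It follows that $Ae_i\simeq\Hom_\bk(e_iA,\bk)$ is injective, with socle $\bk z_i$.

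Let $M$ be indecomposable and suppose that $z_im\ne0$, for some $m\in M$. Then the homomorphism $Ae_i\to M$, $a\mapsto am$, is injective because it is nonzero on the socle. It splits, and $M\simeq Ae_i$.
\end{proof}

\subsection{A monomial degeneration}

Degeneration is a standard way to remove commutativity relations such as those in \eqref{relations}. See \cite{Ge95}, and \cite{Ho99} for algebras of semidihedral and quaternion type. Let $\cA$ be the quotient of the path algebra $\bk[s]Q$ by the relations
\begin{equation} \label{deformed}
\begin{gathered}
rt=s\,x^2,\quad xr=s\,ry,\quad tx=s\,yt,\\
\rho\tau\rho=0,\quad\tau\rho\tau=0,\quad x^3=0,\quad ryt=0,\quad try=0,\quad ytr=0.
\end{gathered}
\end{equation}
Its specialization at $s=0$ is the monomial algebra
\begin{equation} \label{monomial}
\cA_0=\bk Q/(rt,\ xr,\ tx,\ \rho\tau\rho,\ \tau\rho\tau,\ x^3,\ ryt,\ try,\ ytr).
\end{equation}

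\begin{lemma} \label{degeneration}
We have $\cA_\lambda\simeq\overline A$ for $\lambda\ne0$, and $\cA$ is free of rank $19$ over $\bk[s]$.
\end{lemma}
\begin{proof}
We have $\cA_1=\overline A$ by Lemma \ref{presentation}. For $\lambda\ne0$, the substitution $r\mapsto\lambda r$, $\rho\mapsto\lambda^{-1}\rho$ takes the relations of $\cA_\lambda$ to nonzero multiples of those of $\cA_1$. This proves the first assertion.

Use the first line of \eqref{deformed} to rewrite paths from left to right. The first rule decreases the number of letters $r$. The other two preserve this number and decrease the number of letters $x$. Hence the rewriting terminates, and $\cA$ is spanned by the paths which contain none of the nine paths in \eqref{monomial}. Listed by their initial vertices, they are
\begin{gather*}
e_0,\ x,\ x^2,\ t,\ \tau t,\ yt;\qquad e_1,\ r,\ tr,\ \tau tr,\ \tau,\ y,\ ry;\\
e_2,\ \rho,\ \tau\rho,\ r\rho,\ tr\rho,\ \tau tr\rho.
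\end{gather*}
There are $19$ of them, so that they form a basis of $\cA_\lambda$ for every $\lambda\ne0$. The coefficients of a $\bk[s]$-linear relation among them must then vanish at every $\lambda\ne0$, and so they are zero.
\end{proof}

\subsection{Representations of $\cA_0$}

The algebra $\cA_0$ is still not special biserial, since both $r\rho$ and $\tau\rho$ are nonzero. However, the vertex $2$ contributes to a module only the operator $y$ and the two subspaces $\Ker\tau$ and $\Im\rho$ of $M_1$, and both subspaces lie between $\Im y$ and $\Ker y$. We record them by a special loop. The use of a special loop for two incomparable subspaces goes back to \cite{CB89a,CB89b}.

Let $C$ be the algebra given by the quiver
$$
\xymatrix@C=4em{
0\ar@(ul,dl)_{x}\ar@/^/[r]^{t} & 1\ar@/^/[l]^{r}\ar@/^/[r]^{\alpha} & 2\ar@/^/[l]^{\beta}\ar[r]^{\gamma} & 3\ar@(ur,dr)^{e}
}
$$
with the relation $e^2=e$ and the zero relations
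$$Z=\{rt,\ xr,\ tx,\ \alpha\beta,\ \gamma\alpha,\ x^3,\ r\beta\alpha t,\ tr\beta\alpha,\ \beta\alpha tr\}.$$

\begin{lemma} \label{C is clannish}
The algebra $C$ is a finite dimensional clannish algebra.
\end{lemma}
\begin{proof}
Condition (a) of \S\ref{Sec: clannish} is clear from the quiver. The paths of length $2$ which are not in $Z$ are
$$x^2,\quad tr,\quad\alpha t,\quad\beta\alpha,\quad r\beta,\quad e\gamma,\quad e^2,$$
and (b) follows. The list also shows that a long path in the ordinary arrows which avoids the relations of length $2$ contains $x^3$ or $tr\beta\alpha$. Hence $C$ is finite dimensional.
\end{proof}

For a $C$-module $N$, we consider the subspaces
$$K=\Ker(e\gamma),\qquad I=\Ker((1-e)\gamma)$$
of $N_2$, and we set
$$\Phi(N)_0=N_0,\qquad\Phi(N)_1=N_1,\qquad\Phi(N)_2=(N_1/\beta K)\oplus I.$$

\begin{lemma}
We may define an $\cA_0$-module structure on $\Phi(N)$ by keeping the action of $x,r,t$ and setting
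$$\tau(v)=(\overline v,0),\qquad\rho(\overline v,v')=\beta\alpha v+\beta v'\qquad(v\in N_1,\ v'\in I).$$
The resulting functor $\Phi:C\md\to\cA_0\md$ is algebraic.
\end{lemma}
\begin{proof}
The map $\rho$ is well defined because $\alpha\beta=0$, and $y=\rho\tau$ acts as $\beta\alpha$. As $\Im\rho\subseteq\Im\beta$, we have $\rho\tau\rho=0$. As $\gamma\alpha=0$, we have $\Im\alpha\subseteq K$, and this gives $\tau\rho\tau=0$. The other relations in \eqref{monomial} become elements of $Z$ when $y$ is replaced with $\beta\alpha$. Finally, $\Phi$ is built from two kernels and a cokernel, so that it is algebraic.
\end{proof}

\begin{prop} \label{covering}
Every indecomposable $\cA_0$-module $M$ is a direct summand of $\Phi(N)$, for some $C$-module $N$ with $\dim N\le3\dim M$.
\end{prop}
\begin{proof}
If $M_0=M_1=0$, then $M$ is simple, and we take the simple $C$-module at the vertex $2$. Suppose that $M_0\oplus M_1\ne0$. Let $K=\Ker\tau$ and $I=\Im\rho$, which are subspaces of $M_1$. The relations $\tau\rho\tau=0$ and $\rho\tau\rho=0$ imply
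\begin{equation} \label{flag}
\Im y\subseteq K\cap I,\qquad K+I\subseteq\Ker y.
\end{equation}
We define $N$ by
$$N_0=M_0,\quad N_1=M_1,\quad N_2=K+I,\quad N_3=(N_2/K)\oplus(N_2/I).$$
The arrows $x,r,t$ act as on $M$. The map $\alpha$ is induced by $y$, $\beta$ is the inclusion, $\gamma$ is the pair of quotient maps, and $e$ is the projection to $N_2/K$. Then $\alpha\beta=0$ and $\gamma\alpha=0$ by \eqref{flag}, and the other relations of $C$ hold because $\beta\alpha=y$. Since $\dim N_3=\dim(K+I)-\dim(K\cap I)$, we have $\dim N\le3\dim M$.

The kernels of $e\gamma$ and $(1-e)\gamma$ are $K$ and $I$. Thus $\Phi(N)_2=(M_1/K)\oplus I$, and $\rho(\overline v,v')=yv+v'$ in $\Phi(N)$. Choose a complement $U$ of $\Im\tau$ in $M_2$ and a linear section $\sigma:I\to M_2$ of $\rho$. We define
$$\iota:M\to\Phi(N),\qquad\pi:\Phi(N)\to M$$
to be the identity at the vertices $0$ and $1$, and at the vertex $2$ we set
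$$\iota(\tau v+m)=(\overline v,\rho m),\qquad\pi(\overline v,v')=\tau v+\sigma v'\qquad(v\in M_1,\ m\in U,\ v'\in I).$$
Both maps are well defined because $K=\Ker\tau$, and both commute with $\tau$. They commute with $\rho$ because
$$\rho\iota(\tau v+m)=yv+\rho m=\rho(\tau v+m),\qquad\rho\pi(\overline v,v')=yv+v'=\rho(\overline v,v').$$
Hence $\pi\iota$ is an endomorphism of $M$. It is the identity on $M_0\oplus M_1\ne0$, so that it is not nilpotent. As $M$ is indecomposable, $\pi\iota$ is an automorphism, and $M$ is a direct summand of $\Phi(N)$.
\end{proof}

\subsection{Modules which come from $\Gamma$}

For a module $V$ over the algebra $\Gamma$ of \S\ref{Sec: clannish}, we set
$$\Psi(V)_0=V/uV,\qquad\Psi(V)_1=V,\qquad\Psi(V)_2=eV\oplus eV,$$
and we let the arrows of $Q$ act by
$$x=0,\quad r(v)=\overline v,\quad t(\overline v)=uv,\quad\tau(v)=(0,ev),\quad\rho(v',v'')=v'.$$
Then $rt=0$ and $y=0$, so that \eqref{relations} holds and $\Psi(V)$ is an $A$-module.

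\begin{lemma} \label{embedding}
If $V$ is indecomposable, so is $\Psi(V)$. If $\Psi(V)\simeq\Psi(V')$, then $V\simeq V'$.
\end{lemma}
\begin{proof}
On $\Psi(V)_1=V$, we have $u=tr$, $eV=\Im\rho$ and $(1-e)V=\Ker\tau$. Hence, the component $f_1$ of any homomorphism $f:\Psi(V)\to\Psi(V')$ is $\Gamma$-linear. This proves the second assertion.

Let $V$ be indecomposable and let $f$ be an idempotent endomorphism of $\Psi(V)$. Replacing $f$ with $1-f$ if necessary, we may assume that $f_1=0$. Then $f_0=0$ because $r$ is surjective. The map $f_2$ vanishes on $\Im\tau$, and its image lies in $\Ker\rho=\Im\tau$. Thus $f=f^2=0$.
\end{proof}

\section{Representation type}

In this section, we first determine the representation type for $p$-groups, and then return to blocks.

\subsection{The cyclic group of order $4$}

We assume that $p=2$ in this subsection.

\begin{thm} \label{C4 is tame}
The algebras $\mu(C_4)$ and $\muc(C_4)$ are of tame type.
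\end{thm}
\begin{proof}
The algebra $C$ is not wild by Lemma \ref{C is clannish} and Theorem \ref{clans}(1). Then $\cA_0$ is not wild by Proposition \ref{covering} and Lemma \ref{transfer}, and $\overline A$ is not wild by Lemma \ref{degeneration} and Theorem \ref{Geiss}. By Lemma \ref{rejection}, $\mu(C_4)$ is not wild, and neither is its quotient $\muc(C_4)$. They are not of finite type by Theorem \ref{finite type}.
\end{proof}

The statement for $\muc(C_4)$ is in \cite{GM25}.

\begin{prop} \label{growth}
If $b$ has defect group $D\simeq C_4$, then $\mu(G,b)$ is not of polynomial growth.
\end{prop}
\begin{proof}
Let $n$ be an odd prime. If the signs $\epsilon_1,\dots,\epsilon_n$ are not all equal, the word $u^{\epsilon_1}e^*\cdots u^{\epsilon_n}e^*$ is not a proper power. It is not a rotation of its inverse, since $\sum\epsilon_i\ne0$. Thus, there is a set $W_n$ of at least $(2^n-2)/(2n)$ inequivalent asymmetric bands of length $2n$. By Theorem \ref{clans}(2) and Lemma \ref{embedding}, the $\mu(D)$-modules
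$$M(w,\lambda)=\Psi(V(w,\lambda))\qquad(w\in W_n,\ \lambda\in\bk^\times)$$
are indecomposable, pairwise non-isomorphic, and of dimension at most $8n$.

Suppose that $\mu(G,b)$ is of polynomial growth. Below, $c$ and $c'$ are constants independent of $n$. By Proposition \ref{up}, each $M(w,\lambda)$ is a direct summand of the restriction of an indecomposable $\mu(G,b)$-module of dimension at most $cn$. Restricting the families which parametrize the latter, we obtain families $\cM^1,\dots,\cM^m$ of $\mu(D)$-modules such that
\begin{itemize}
\item[(i)] $m$ is bounded by a polynomial in $n$, and each $\cM^j$ has rank at most $c'n$,
\item[(ii)] all but finitely many $M(w,\lambda)$ are direct summands of their members.
\end{itemize}

Let $S(j,w)$ be the set of $\xi\in\bk$ such that $M(w,\lambda)$ is a direct summand of $\cM^j_\xi$, for some $\lambda$. It is constructible by Chevalley's theorem. Indeed, apart from finitely many $\lambda$, which may be treated one at a time, the modules $M(w,\lambda)$ are given by matrices which depend regularly on $\lambda$, and the existence of homomorphisms $f:M(w,\lambda)\to\cM^j_\xi$ and $f':\cM^j_\xi\to M(w,\lambda)$ with $f'f=1$ is the solvability of polynomial equations. Hence $S(j,w)$ is finite or cofinite.

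By (ii), for each $w$ there is $j$ such that $S(j,w)$ is infinite, and therefore cofinite. For a fixed $j$, choose $\xi$ in the intersection of all the cofinite sets $S(j,w)$. As $\cM^j_\xi$ has at most $c'n$ indecomposable direct summands, there are at most $c'n$ such $w$. We conclude that
$$\frac{2^n-2}{2n}\le|W_n|\le c'nm,$$
which contradicts (i) for large $n$.
\end{proof}

\subsection{The other $p$-groups}

The cyclic case of the next proposition is known \cite{GM25}. We include a proof because it is short.

\begin{prop} \label{wild}
Let $D$ be a $p$-group with $|D|\ge p^2$ and $D\not\simeq C_4$. Then $\muc(D)$ and $\mu(D)$ are of wild type.
\end{prop}
\begin{proof}
It suffices to find an idempotent truncation $E$ of $\muc(D)$ which is wild. We use \eqref{Yoshida}.

Suppose that $D$ is not cyclic. Let $E=\End_{\bk D}(\bk D\oplus\bk)$ and $R=\Rad(\bk D)$. Then $\dim R/R^2\ge2$. Since $\bk D$ has a simple socle, $R^2\ne0$, and $R^2$ contains the socle. An endomorphism of $\bk D$ which factors through $\bk$ has its image in the socle. Hence, the quiver of $E$ has at least two loops at the vertex $\bk D$. The augmentation $\bk D\to\bk$ is not in $\Rad^2E$, because every homomorphism $\bk D\to\bk$ vanishes on $R$. Thus, a component of the separated quiver properly contains the Kronecker quiver, and $E$ is wild.

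Next suppose that $D$ is cyclic. Set $a=|D|$ and $a'=a/p$. Our assumption implies
\begin{equation} \label{gaps}
a-a'\ge2,\qquad a'-1\ge2.
\end{equation}
We identify $\bk D$ with $\bk[X]/(X^a)$ and write $U_i=\bk[X]/(X^i)$. Then $U_a$, $U_{a'}$, $U_1$ are transitive permutation modules, and we let $E=\End_{\bk D}(U_a\oplus U_{a'}\oplus U_1)$. We grade $E$ by giving degree $2m+i-j$ to the homomorphism $U_i\to U_j$ which sends $1$ to $X^m$. Then $\Rad E$ is the part of positive degree. The least degree in $\Hom(U_i,U_j)$ is $|i-j|$, and it is attained by the natural surjection or injection.

By \eqref{gaps}, $\Rad^2E$ lies in degrees at least $4$. Hence, multiplication by $X$ gives loops at $U_a$ and at $U_{a'}$. If $\{i,j\}$ is $\{a,a'\}$ or $\{a',1\}$, a composite $U_i\to U_l\to U_j$ of two maps of positive degree has degree greater than $|i-j|$. Hence, there are arrows in both directions between $U_a$ and $U_{a'}$, and between $U_{a'}$ and $U_1$. In the separated quiver, the four vertices which come from $U_a$ and $U_{a'}$ form a cycle of length $4$, and further edges are attached to it. Therefore $E$ is wild.
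\end{proof}

\subsection{Representation type of blocks}

We can now prove the main theorem.

\begin{thm} \label{main theorem}
Let $G$ be a finite group and let $\bk$ be an algebraically closed field of characteristic $p>0$. Let $B$ be a block of $\mu(G)$ or of $\muc(G)$, with defect group $D$. Then $B$ is
\begin{enumerate}
\item simple if $D=1$,
\item of finite representation type and not simple if $|D|=p$,
\item of tame representation type if $p=2$ and $D\simeq C_4$,
\item of wild representation type otherwise.
\end{enumerate}
In case {\rm(3)}, a block of $\mu(G)$ is not of polynomial growth.
\end{thm}
\begin{proof}
By Theorem \ref{blocks}(2), we may assume that $B$ is $\mu(G,b)$ or $\muc(G,b)$. If $D=1$, Proposition \ref{down} shows that every $\mu(G,b)$-module is projective, since induction preserves projective modules. This gives (1). If $D\ne1$, then $B$ is not simple, because its idempotent truncation $\bk Gb$ is not semisimple.

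By Corollary \ref{reduction}, $B$ has the same representation type as $\mu(D)$ or $\muc(D)$. Thus (2), (3) and (4) follow from Theorem \ref{finite type}, Theorem \ref{C4 is tame} and Proposition \ref{wild}, respectively. The last assertion is Proposition \ref{growth}.
\end{proof}

A Sylow $p$-subgroup of $G$ is a defect group of the principal block, and all the other defect groups are isomorphic to subquotients of it. Hence, we have the following.

\begin{cor}
Let $P$ be a Sylow $p$-subgroup of $G$. The algebras $\mu(G)$ and $\muc(G)$ are of finite type if $|P|\le p$, of tame type if $p=2$ and $P\simeq C_4$, and of wild type otherwise.
\end{cor}

We close by comparing the result with the theorem of Bondarenko and Drozd. A block $\bk Gb$ and the block $\mu(G,b)$ are never tame at the same time. The tame blocks of group algebras all give wild blocks of Mackey algebras, and the tame blocks of Mackey algebras come from blocks of finite type.

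Finally, our proof of Theorem \ref{C4 is tame} passes through a degeneration, so that it does not produce a list of the indecomposable Mackey functors for $C_4$. Lemma \ref{embedding} constructs exponentially many one-parameter families of them, but we have not determined the complete list.

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AP16}
S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras of type $D^{(2)}_{\ell+1}$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3211--3242.

\bibitem{BD77}
V.~M.~Bondarenko and Yu.~A.~Drozd, \emph{The representation type of finite groups}, Zap. Nauchn. Sem. LOMI \textbf{71} (1977), 24--41.

\bibitem{Bo03}
S.~Bouc, \emph{The $p$-blocks of the Mackey algebra}, Algebr. Represent. Theory \textbf{6} (2003), 515--543.

\bibitem{CB89a}
W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. (2) \textbf{40} (1989), 9--30.

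\bibitem{CB89b}
W.~Crawley-Boevey, \emph{Functorial filtrations III: semidihedral algebras}, J. London Math. Soc. (2) \textbf{40} (1989), 31--39.

\bibitem{Dr80}
Yu.~A.~Drozd, \emph{Tame and wild matrix problems}, Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{DM06}
Yu.~A.~Drozd and V.~Mazorchuk, \emph{Representation type of ${}^{\infty}_{\;\lambda}\mathcal{H}^1_\mu$}, Q. J. Math. \textbf{57} (2006), 319--338.

\bibitem{Er90}
K.~Erdmann, \emph{Blocks of Tame Representation Type and Related Algebras}, Lecture Notes in Math. \textbf{1428}, Springer, 1990.

\bibitem{EN02}
K.~Erdmann and D.~K.~Nakano, \emph{Representation type of Hecke algebras of type $A$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 275--285.

\bibitem{Ge95}
C.~Geiss, \emph{On degenerations of tame and wild algebras}, Arch. Math. \textbf{64} (1995), 11--16.

\bibitem{GM25}
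J.~F.~Grevstad and C.~May, \emph{Equivariant $H\underline{\mathbb{F}}_p$-modules are wild}, arXiv:2509.17604.

\bibitem{Ho99}
T.~Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra \textbf{211} (1999), 159--205.

\bibitem{dlP91}
J.~A.~de la Pe\~na, \emph{Functors preserving tameness}, Fund. Math. \textbf{137} (1991), 177--185.

\bibitem{TW90}
J.~Th\'evenaz and P.~Webb, \emph{Simple Mackey functors}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{23} (1990), 299--319.

\bibitem{TW95}
J.~Th\'evenaz and P.~Webb, \emph{The structure of Mackey functors}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1865--1961.

\bibitem{Yo83}
T.~Yoshida, \emph{On $G$-functors II: Hecke operators and $G$-functors}, J. Math. Soc. Japan \textbf{35} (1983), 179--190.

\end{thebibliography}

\end{document}
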